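\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\renewcommand{\phi}{\varphi}
\renewcommand{\Box}{\square}
\newcommand{\Dia}{\lozenge}
\newcommand{\dia}[1]{\langle #1 \rangle}
\newcommand{\imp}{\rightarrow}
\newcommand{\eq}{\leftrightarrow}
\newcommand{\up}{{\uparrow}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\langml}{\mathcal{L}_{\mathit{ml}}}
\newcommand{\tr}{\mathit{tr}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Arrow Update Synthesis without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Ditmarsch, van der Hoek, Kooi and Kuijer proved that from any formula $\phi$ of {\em arbitrary arrow update model logic} (AAUML) one can construct a single-pointed arrow update model that makes $\phi$ true wherever some arrow update can. We give a short and self-contained proof of this {\em synthesis theorem}. The update is written down directly from the subformulas of the goal, and one induction on modal depth shows that its outcomes can imitate every other update on those subformulas. The proof needs no normal form, no reduction axioms for the quantifier, and no bisimulations. The effective reduction of AAUML to basic modal logic comes out of the same construction.
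\end{abstract}

\paragraph*{Keywords:} modal logic, dynamic epistemic logic, arrow updates, synthesis

\section{Introduction}

\paragraph*{Arrow update models}
The information of a group of agents can be represented by a relational model, in which an $a$-arrow from $s$ to $t$ says that at $s$ agent $a$ cannot rule out $t$. The {\em arrow update models} of Kooi and Renne \cite{kr} describe changes in this information. Such a model has finitely many {\em outcomes}. Executing it makes a copy of every state for every outcome, and formulas attached to its arrows decide which arrows are kept between the copies. The logic AAUML of van Ditmarsch, van der Hoek, Kooi and Kuijer \cite{aus} has a modality $\dia{U,o}$ for each arrow update model $U$ with designated outcome $o$, and a quantifier $\dia{\up}$ over these updates.

\paragraph*{Synthesis}
Suppose that we want $a$ to hold a consistent opinion about $p$. In some situations we can tell her that $p$, in others we have to tell her that $\neg p$, and if her beliefs are already inconsistent then nothing helps. So the means to a goal vary with the situation. The main result of \cite{aus} is that, nevertheless, one update always suffices: from any formula $\phi$ one can compute a single-pointed $(U,o)$ such that
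\[ \models \dia{\up}\phi \eq \dia{U,o}\phi. \]

\paragraph*{Earlier proofs}
Synthesis in this sense was first obtained by Hales \cite{hales}, for multi-pointed action models, and was taken further by French, Hales and Tay \cite{fht}. Their arguments use disjunctive normal forms with cover modalities and the axioms of refinement modal logic \cite{rml}. The proof for arrow updates in \cite{aus} follows a similar plan.\footnote{Numbered references to \cite{aus} are to its arXiv version.} It establishes reduction axioms for $\dia{\up}$ (Lemmas 7--11) and a way to merge the updates for two disjuncts (Lemma 12), using invariance under bisimulation. It then eliminates the quantifier by a well-founded induction on formulas in disjunctive negation normal form (Lemmas 13 and 14, Theorem 15). Finally, a recursive procedure extracts an update from these proofs, restoring the normal form at each call. Normal forms are needed in all these arguments because the induction is about {\em making a formula true}, and that task does not decompose along negation or conjunction.

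\paragraph*{Results in the paper}
We prove the synthesis theorem in full: for all goals in the language of AAUML, on all relational models, with a finite, single-pointed and computable update. Our induction is about {\em agreeing with a given update}, which passes through the Boolean connectives for free. Only subformulas $\Box_a\psi$ then matter. For every set of these, and every depth, we take an outcome that makes the set true and otherwise keeps as many arrows as possible. Whatever another update does at a state, one of these outcomes gives the subformulas the same truth values (Lemma~\ref{lem.match}). We never need to know which sets are consistent or achievable, so no analysis of the quantifier is required. Its elimination becomes a consequence of synthesis.

Several ingredients are borrowed. Lemma~\ref{lem.red} is the reduction of Kooi and Renne \cite{kr}. Target conditions that test what will hold after the remainder of the update occur in \cite[Lemma 9]{aus}, and our designated outcome is a many-case version of the one in \cite[Lemma 12]{aus}. Sets of subformulas are familiar from filtration and from Pratt's elimination method \cite{pratt}, and Pan, Sattler and Vardi \cite{psv} arrange such sets by modal depth in order to decide satisfiability. What we add is the model of Definition~\ref{def.U} and Lemma~\ref{lem.match}, which together replace the normal forms and the reduction axioms for the quantifier.

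\paragraph*{Overview of content}
Section~\ref{sec.logic} recalls the logic. Section~\ref{sec.synth} contains the entire proof, followed by an example. Section~\ref{sec.ref} notes that the same argument covers refinements.

\section{Arbitrary arrow update model logic} \label{sec.logic}

The definitions in this section are those of \cite{aus}. Fix a finite set $A$ of agents and a countably infinite set $P$ of atoms.

\subsection{Structures}

A {\em relational model} $M=(S,R,V)$ has a non-empty set $S$ of states, a relation $R_a\subseteq S\times S$ for each $a\in A$, and a set $V(p)\subseteq S$ for each $p\in P$. If $sR_at$, then $t$ is an {\em $a$-successor} of $s$.

\begin{definition}[Arrow update model]
An {\em arrow update model} $U$ consists of a finite non-empty set $O$ of {\em outcomes} and a finite set of {\em arrows} $(o,\alpha)\imp_a(o',\beta)$, where $o,o'\in O$, $a\in A$, and the {\em source condition} $\alpha$ and the {\em target condition} $\beta$ are formulas. For $o\in O$, the pair $(U,o)$ is an {\em arrow update}.
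\end{definition}

\subsection{Syntax}

\begin{definition}[Syntax]
The language $\lang$ is given by
\[ \phi ::= p \mid \neg\phi \mid (\phi\wedge\phi) \mid \Box_a\phi \mid [U,o]\phi \mid [\up]\phi, \]
where $p\in P$, $a\in A$, and $(U,o)$ is an arrow update whose conditions are previously constructed formulas of $\lang$.
\end{definition}

The other connectives and the duals $\Dia_a$, $\dia{U,o}$ and $\dia{\up}$ are the usual abbreviations, and the empty conjunction is $\top$. The formulas without $[U,o]$ and $[\up]$ are called {\em basic}, and form the language $\langml$. An arrow update is {\em basic} if all its conditions are. The {\em depth} of a basic formula is the maximal nesting of boxes in it.

\subsection{Semantics}

\begin{definition}[Semantics]
Atoms and Boolean connectives have their usual meaning, and
\[ \begin{array}{lcl}
M,s\models\Box_a\phi & \text{iff} & M,t\models\phi \text{ for all $a$-successors $t$ of $s$,}\\
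M,s\models[U,o]\phi & \text{iff} & M*U,(s,o)\models\phi,\\
M,s\models[\up]\phi & \text{iff} & M*U,(s,o)\models\phi \text{ for all basic arrow updates } (U,o).
\end{array} \]
The model $M*U$ has domain $S\times O$, and $(s,o)$ satisfies the same atoms as $s$. The state $(t,o')$ is an $a$-successor of $(s,o)$ iff $sR_at$ and $U$ has an arrow $(o,\alpha)\imp_a(o',\beta)$ with $M,s\models\alpha$ and $M,t\models\beta$.
\end{definition}

We write $\models\phi$ if $\phi$ is true at all states of all models, and call $\phi$ and $\psi$ {\em equivalent} if $\models\phi\eq\psi$. Note that $[U,o]\phi$ and $\dia{U,o}\phi$ are equivalent. Two states, possibly of different models, {\em agree on} a formula if it is true at both or false at both.

\section{Arrow update synthesis} \label{sec.synth}

We first recall how to express the effect of a given update in the basic language. We then define the update for a basic goal, show that it works, and extend the result to all goals.

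\subsection{Reduction for arrow update models}

Let $U$ be basic. For each outcome $o$ of $U$ and each $\psi\in\langml$, define $\psi^o\in\langml$ by
\begin{gather*}
p^o=p, \qquad (\neg\psi)^o=\neg\psi^o, \qquad (\psi\wedge\chi)^o=\psi^o\wedge\chi^o,\\
(\Box_a\psi)^o=\bigwedge_{(o,\alpha)\imp_a(o',\beta)}\bigl(\alpha\imp\Box_a(\beta\imp\psi^{o'})\bigr).
\end{gather*}

\begin{lemma}[\cite{kr}] \label{lem.red}
$M,s\models\psi^o$ iff $M*U,(s,o)\models\psi$.
\end{lemma}
\begin{proof}
By induction on $\psi$. Atoms and Boolean connectives are immediate. The formula $(\Box_a\psi)^o$ holds at $s$ iff $M,t\models\psi^{o'}$ for every $a$-successor $(t,o')$ of $(s,o)$. By the induction hypothesis, this means that all these successors satisfy $\psi$.
\end{proof}

The formula $\psi^o$ depends only on the arrows that lie on paths starting at $o$. We can therefore use it while $U$ is still under construction, as soon as those arrows are in place.

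\subsection{The update for a basic goal}

Let $\phi\in\langml$ have depth $d$. For $0\leq n\leq d$, let $B_n$ be the set of subformulas of $\phi$ that have the form $\Box_a\psi$, for any agent $a$, and have depth at most $n$. For $\Gamma\subseteq B_n$ and $a\in A$, put
\[ \Gamma_a=\bigwedge\{\psi\mid\Box_a\psi\in\Gamma\}. \]

\begin{definition}[The model $U_\phi$] \label{def.U}
The outcomes of $U_\phi$ are a {\em root} $r$ and the pairs $(n,\Gamma)$ with $0\leq n\leq d$ and $\Gamma\subseteq B_n$. We call $n$ the {\em level} of $(n,\Gamma)$. The arrows are added in the following order.
\begin{enumerate}
\item For $n=1,\dots,d$ in turn, for all $\Gamma\subseteq B_n$, all $a\in A$ and all $o$ of level $n-1$, add
\[ ((n,\Gamma),\top)\imp_a(o,(\Gamma_a)^o). \]
\item List the outcomes of level $d$ as $o_1,\dots,o_k$, and let $\sigma_i=\phi^{o_i}\wedge\bigwedge_{j<i}\neg\phi^{o_j}$. For every $i$ and every arrow $(o_i,\top)\imp_a(o,\beta)$, add
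\[ (r,\sigma_i)\imp_a(o,\beta). \]
\end{enumerate}
\end{definition}

The arrows of step 1 lead one level down, and no arrow enters $r$. Hence each formula $\psi^o$ is determined by the time it is used, and $U_\phi$ is a basic arrow update model that can be computed from $\phi$. By Lemma~\ref{lem.red}, step 1 has the following effect in $M*U_\phi$, for $n\geq1$.
\begin{equation} \tag{$\dagger$} \label{eq.succ}
\parbox{0.82\textwidth}{The $a$-successors of $(s,(n,\Gamma))$ are exactly the states $(t,o)$ such that $sR_at$, the outcome $o$ has level $n-1$, and $M*U_\phi,(t,o)\models\Gamma_a$.}
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma} \label{lem.match}
Let $M$ be a relational model, $W$ any arrow update model, and $0\leq n\leq d$. For every state $(s,w)$ of $M*W$ there is an outcome $o$ of level $n$ such that the state $(s,o)$ of $M*U_\phi$ agrees with $(s,w)$ on all subformulas of $\phi$ of depth at most $n$.
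\end{lemma}
\begin{proof}
By induction on $n$. Let $\Gamma$ consist of the members of $B_n$ that are true at $(s,w)$, and take $o=(n,\Gamma)$. The subformulas in question are Boolean combinations of atoms and members of $B_n$. Both states have the atoms of $s$, so it suffices to show that they agree on $B_n$. As $B_0$ is empty, we may assume that $n\geq1$. Let $\Box_a\psi\in B_n$.

If $\Box_a\psi$ is true at $(s,w)$, then $\psi$ is a conjunct of $\Gamma_a$. So $\Box_a\psi$ is true at $(s,o)$, by \eqref{eq.succ}.

If $\Box_a\psi$ is false at $(s,w)$, then $\psi$ is false at some $a$-successor $(t,w')$ of $(s,w)$. We have $sR_at$, and $\Gamma_a$ is true at $(t,w')$ by the choice of $\Gamma$. The induction hypothesis gives an outcome $o'$ of level $n-1$ such that $(t,o')$ agrees with $(t,w')$ on $\psi$ and on the conjuncts of $\Gamma_a$. So $(t,o')$ falsifies $\psi$, and by \eqref{eq.succ} it is an $a$-successor of $(s,o)$. Hence $\Box_a\psi$ is false at $(s,o)$.
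\end{proof}

\subsection{Synthesis}

By Lemma~\ref{lem.match}, only the outcomes $o_1,\dots,o_k$ need to be tried. The root behaves as the first of them that succeeds.

\begin{proposition} \label{prop.basic}
Let $\phi\in\langml$. Then $\models\dia{W,w}\phi\imp\dia{U_\phi,r}\phi$ for every arrow update $(W,w)$. Consequently, $\models\dia{\up}\phi\eq\dia{U_\phi,r}\phi$.
\end{proposition}
\begin{proof}
Suppose that $M*W,(s,w)\models\phi$. By Lemma~\ref{lem.match} with $n=d$, there is an $i$ such that $M*U_\phi,(s,o_i)\models\phi$. Take the least such $i$. By Lemma~\ref{lem.red}, $\sigma_i$ is true at $s$ and every other $\sigma_j$ is false there. So in $M*U_\phi$ the states $(s,r)$ and $(s,o_i)$ have the very same successors for each agent. They thus agree on all basic formulas $\Box_a\psi$, as well as on atoms, and therefore on $\phi$. This gives $M,s\models\dia{U_\phi,r}\phi$. The second claim follows because $(U_\phi,r)$ is itself basic.
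\end{proof}

The proposition replaces a quantifier by a particular update, and Lemma~\ref{lem.red} removes that update. This is all that is needed for arbitrary goals.

\begin{theorem}[Synthesis] \label{thm.main}
From any $\phi\in\lang$ one can compute an equivalent formula $\tr(\phi)\in\langml$, and a basic arrow update $(U,r)$ such that the following are equivalent for all $M$ and $s$:
\begin{enumerate}
\item[(i)] $M,s\models\dia{\up}\phi$;
\item[(ii)] $M,s\models\dia{W,w}\phi$ for some arrow update $(W,w)$, not necessarily basic;
\item[(iii)] $M,s\models\dia{U,r}\phi$.
\end{enumerate}
\end{theorem}
\begin{proof}
We define $\tr$, and show that it yields equivalent formulas, by induction on the construction of formulas. It fixes atoms and commutes with $\neg$, $\wedge$ and $\Box_a$. In the two remaining cases write $\chi=\tr(\psi)$. By the induction hypothesis, $\psi$ and $\chi$ hold at the same states of every model, updated models included.
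\begin{itemize}
\item For $[W,w]\psi$, let $W'$ result from applying $\tr$ to all conditions of $W$. Then $W'$ is basic, and $M*W'=M*W$ for all $M$ by the induction hypothesis. Let $\tr([W,w]\psi)$ be $\chi^w$, computed in $W'$. This is correct by Lemma~\ref{lem.red}.
\item For $[\up]\psi$, Proposition~\ref{prop.basic} applied to $\neg\chi$ gives $\models[\up]\chi\eq[U_{\neg\chi},r]\chi$. Let $\tr([\up]\psi)$ be $\chi^r$, computed in $U_{\neg\chi}$. This is again correct by Lemma~\ref{lem.red}.
\end{itemize}
Now take $U=U_{\tr(\phi)}$, with its root $r$. Clearly (i) implies (ii). Proposition~\ref{prop.basic}, applied to $\tr(\phi)$, shows that (ii) implies (iii). Finally, (iii) implies (i) because $U$ is basic.
\end{proof}

Besides synthesis, the theorem contains two further results of \cite{aus}. AAUML is no more expressive than basic modal logic, and inherits its decidability through $\tr$. Also, the meaning of the quantifier does not change if non-basic updates are admitted.

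\subsection{Example}

Take a single agent $a$ and the goal from the introduction, $\phi=\neg(\Box_ap\eq\Box_a\neg p)$. Here $d=1$ and $B_1=\{\Box_ap,\Box_a\neg p\}$. There is one outcome $e$ of level $0$. Each of the four outcomes $o_i=(1,\Gamma)$ has one arrow, which leads to $e$. Up to equivalence, the construction gives the following formulas.
\[ \begin{array}{c|c|c|c|c}
i & \Gamma & \text{target condition} & \phi^{o_i} & \sigma_i\\ \hline
1 & \{\Box_ap\} & p & \Dia_ap & \Dia_ap\\
2 & \{\Box_a\neg p\} & \neg p & \Dia_a\neg p & \Dia_a\neg p\wedge\Box_a\neg p\\
3 & \emptyset & \top & \phi & \bot\\
4 & B_1 & \bot & \bot & \bot
\end{array} \]
Leaving out the outcomes that cannot be reached from the root, and the arrows whose source condition is unsatisfiable, we get the update below. Arrows are labelled with their source condition, agent and target condition.
\begin{center}
\begin{tikzpicture}
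\node[draw] (r) at (0,0) {$r$};
\node (e) at (7,0) {$e$};
\draw[->,bend left=12] (r) to node[above] {$\Dia_ap\ \imp_a\ p$} (e);
\draw[->,bend right=12] (r) to node[below] {$(\Dia_a\neg p\wedge\Box_a\neg p)\ \imp_a\ \neg p$} (e);
\end{tikzpicture}
\end{center}
The agent is told that $p$ if she considers $p$ possible, and otherwise that $\neg p$. This succeeds precisely at the states that have a successor, so $\dia{\up}\phi$ is equivalent to $\Dia_a\top$.

\section{Arrow updates versus refinements} \label{sec.ref}

A pointed model $(N,u)$ is a {\em refinement} of $(M,s)$ \cite{rml} if $(s,u)$ belongs to a relation $Z$ between states of $M$ and states of $N$ such that, whenever $xZy$:
\begin{description}
\item[atoms] $x$ and $y$ satisfy the same atoms;
\item[back] for every $a$-successor $y'$ of $y$ there is an $a$-successor $x'$ of $x$ with $x'Zy'$.
\end{description}
In \cite[Section 7]{aus} it is shown, by way of action models and the results of Hales, that quantifying over refinements and over arrow updates comes to the same for basic goals. Our proof gives this directly.

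\begin{proposition}
Let $\phi\in\langml$. Some refinement of $(M,s)$ satisfies $\phi$ iff $M,s\models\dia{\up}\phi$.
\end{proposition}
\begin{proof}
Every $(M*W,(s,w))$ is a refinement of $(M,s)$, by the relation that links each state to its copies. Conversely, let $Z$ witness that $(N,u)$ is a refinement of $(M,s)$, and let $N,u\models\phi$. The proof of Lemma~\ref{lem.match} uses only two facts about $M*W$: a copy of a state $x$ has the atoms of $x$, and its $a$-successors are copies of $a$-successors of $x$. If we read `state of $N$ that is $Z$-related to $x$' for `copy of $x$', these are {\bf atoms} and {\bf back}. So that proof gives an $i$ with $M*U_\phi,(s,o_i)\models\phi$, and hence $M,s\models\dia{\up}\phi$.
\end{proof}

\section{Conclusions and further research}

\paragraph*{Conclusions}
Arrow update synthesis follows from one observation: as far as the subformulas of a goal are concerned, finitely many explicitly given outcomes can imitate every update. For a basic goal of depth $d$ with $m$ subformulas of the form $\Box_a\psi$, the synthesized model has at most $d\cdot2^m+2$ outcomes. The axiomatization and the update expressivity hierarchy of \cite{aus} are separate results, which we have neither used nor reproved.

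\paragraph*{Further research}
With nested quantifiers the construction is applied repeatedly, so it does not settle the question in \cite{aus} about the complexity of synthesis. Like the updates synthesized there, ours need not preserve seriality or reflexivity. It would be interesting to find a version of Lemma~\ref{lem.match} for the classes $\mathcal{KD}45$ and $\mathcal{S}5$.

\end{document}
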